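\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A second-order proof of the Li--Wei Liouville theorem]{A second-order proof of the Liouville theorem for the Paneitz operator on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wei proved a Liouville theorem for Paneitz equations on closed Einstein manifolds of positive scalar curvature, which contains the Hang--Yang conjecture in its optimal range. Their proof rests on the Case--Gursky--V\'etois identity. We prove the full theorem, in every dimension $n\ge3$, without that identity. We read the definition of $Q$-curvature as a linear second-order equation for the scalar curvature and test it against one auxiliary function. Obata's classical identity and the minimum principle then give the result.
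\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g_0)$ is a closed connected Einstein manifold with positive scalar curvature, and $n\ge3$. Its Paneitz operator is $P$, and its $Q$-curvature is the constant $Q_0>0$.

\begin{theorem}[Li--Wei \cite{LW}]\label{thm:LW}
Let $\varphi\in C^4(M)$ satisfy one of the following.
\begin{enumerate}
\item[(a)] $n\ne4$ and $P\varphi=\frac{n-4}{2}f(\varphi)$, where $f\ge0$ is smooth on $\mathbb R$ (or only on $(0,\infty)$, if $\varphi>0$) and
\[
(n-4)\frac{d}{dt}\Bigl(t^{-\frac{n+4}{n-4}}f(t)\Bigr)\le0\qquad\text{for all }t>0.
\]
\item[(b)] $n=4$ and $P\varphi+Q_0=f(e^\varphi)$, where $f\ge0$ is smooth on $(0,\infty)$ and
\[
\frac{d}{dt}\bigl(t^{-4}f(t)\bigr)\le0\qquad\text{for all }t>0.
\]
\end{enumerate}
If $(M,g_0)$ is conformally equivalent to the round sphere, assume that the displayed inequality is strict. Then $\varphi$ is constant.
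\end{theorem}

This statement contains all five Liouville theorems of \cite{LW}. Two of them are (a) and (b). The other three concern the following equations, in which $\varepsilon\ge0$, and $\varphi>0$ when $n\neq4$:
\[
\begin{array}{llll}
n\ge5:& P\varphi-\varepsilon\varphi=\varphi^p,& p\le\frac{n+4}{n-4},& f(t)=\frac{2}{n-4}(\varepsilon t+t^p);\\[3pt]
n=4:& P\varphi+Q_0-\varepsilon=e^{p\varphi},& p\le4,& f(t)=\varepsilon+t^p;\\[3pt]
n=3:& P\varphi+\varepsilon\varphi=-\varphi^p,& p\ge-7,& f(t)=2(\varepsilon t+t^p).
\end{array}
\]
In each row the inequality for $f$ holds, and it is strict unless $\varepsilon=0$ and $p$ is the endpoint. The last row with $M=\mathbb S^3$, $p=-7$ and small $\varepsilon>0$ is the conjecture of Hang and Yang \cite{HY20}.

We derive Theorem~\ref{thm:LW} from its geometric form, which reads the same in all dimensions.

\begin{theorem}\label{thm:geo}
Let $g=u^2g_0$ with $u>0$ smooth. Suppose that $Q_g=F(u)$, where $F\colon(0,\infty)\to[0,\infty)$ is continuous and nonincreasing. Then $g$ is Einstein.
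\end{theorem}

\subsection*{Previous proofs}
Zhang \cite{Z} proved the Hang--Yang conjecture for small $\varepsilon$ by moving planes, and Hyder and Ng\^o \cite{HN} extended this to higher orders on spheres. V\'etois \cite{V} treated pure powers on Einstein manifolds by an Obata-type identity. A form of it on $\mathbb S^4$ goes back to Gursky \cite{G}, and Case \cite{C} simplified its derivation. Li and Wei \cite{LW} obtained Theorem~\ref{thm:LW} by keeping the term $\nabla Q$ in this identity. In the notation of Section~\ref{sec:facts}, it reads
\begin{equation}\label{CGV}
\begin{split}
\int\langle\nabla Q,\nabla u\rangle=\int\Bigl[&u|\nabla J|^2-\frac{3n-4}{n-1}E(\nabla J,\nabla u)\\
&+\Bigl(\frac{n|\nabla u|^2+2J_0}{u}+\frac{n^2-2}{n-1}\,uJ\Bigr)|E|^2\Bigr].
\end{split}
\end{equation}
To prove it, one pairs $\nabla^2u$ with $\nabla^2J$, commutes third derivatives, substitutes for $\Delta J$ and $\Delta u$, and removes a remaining term with a second, weighted Obata identity. To use it, one absorbs the indefinite term by the Cauchy--Schwarz and Young inequalities and checks that the constants fit. This is the simplest earlier proof of Theorem~\ref{thm:LW} that I know. Ma, Wu and Zhou \cite{MWZ} treat a related four-dimensional equation, also through a tensorial differential identity.

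Recently W.~Wu \cite{W} avoided \eqref{CGV}, for $n\ge4$, when $Q$ (more generally $Q+a\sigma_2$) is constant or a suitable function of the scalar curvature. He combines Obata's identity with a \emph{reference curvature}, the minimum of the scalar curvature. His argument needs the equation at that minimum point to bound $Q$ from above on all of $M$. The equation $Q=F(u)$ gives no such bound, so the argument does not cover the subcritical or perturbed equations.

\subsection*{What is new}
The contribution is the proof in Section~\ref{sec:proof}. It replaces both the derivation and the estimation of \eqref{CGV} by one test function, obtained by solving the linear equation $-\Delta\zeta+V\zeta=Vu$. No derivatives are commuted, no tensor inequality is used, and the terms $|\nabla J|^2$ and $E(\nabla J,\nabla u)$ never arise. The only tensor computation is Obata's original one-line identity.

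Three ideas are borrowed. Step~1 is the continuity argument of Gursky and Malchiodi \cite{GM}, which \cite{V,C,LW} also need; we prove it in full. The function $H(u)$ in Step~2 can be viewed as a variable reference curvature in the sense of \cite{W}. The monotonicity inequality in Step~3 is a standard device for resolvents (cf.\ \cite{BS}).

\section{Standard formulas}\label{sec:facts}

Let $g=u^2g_0$. Derivatives, norms and integrals refer to $g$ unless marked otherwise, and $\Delta=\Div\nabla$. Put
\[
J=\frac{R_g}{2(n-1)},\qquad E=\frac1{n-2}\Bigl(\Ric_g-\frac{R_g}{n}g\Bigr),\qquad c=\frac{n^2-4}{2n},
\]
and let $J_0>0$ be the value of $J$ for $g_0$. The Schouten tensor of $g$ is $E+\frac Jn g$. By definition, the $Q$-curvature of $g$ is
\begin{equation}\label{Q}
Q=-\Delta J-2|E|^2+cJ^2 .
\end{equation}
Its transformation law \cite{B,P} is
\begin{equation}\label{law}
u^{\frac{n+4}{2}}Q=\frac{2}{n-4}\,P\bigl(u^{\frac{n-4}{2}}\bigr)\quad(n\ne4),\qquad
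u^4Q=P(\log u)+Q_0\quad(n=4).
\end{equation}

Since $u^{-2}g$ is Einstein, the transformation law of the Schouten tensor gives
\[
\nabla^2u+u\Bigl(E+\frac Jn g\Bigr)=\frac1u\Bigl(\frac{J_0}{n}+\frac{|\nabla u|^2}{2}\Bigr)g .
\]
We use two consequences. Taking the trace gives
\begin{equation}\label{trace}
\Delta u+Ju>0 .
\end{equation}
Pairing with the trace-free tensor $E$, and using the Bianchi identity $\Div E=\frac{n-1}{n}\,dJ$, gives Obata's identity \cite{O}:
\begin{equation}\label{obata}
\int u|E|^2=-\int\langle E,\nabla^2u\rangle=\frac{n-1}{n}\int\langle\nabla J,\nabla u\rangle=-\frac{n-1}{n}\int J\,\Delta u .
\end{equation}

\section{Proof of Theorem \ref{thm:geo}}\label{sec:proof}

\subsection*{Step 1: $J\ge0$}
For $0\le t\le1$ let $u_t=\bigl(1-t+tu^{\frac{n-4}{2}}\bigr)^{\frac{2}{n-4}}$, or $u_t=u^t$ if $n=4$. Let $J_t$ and $Q_t$ be the curvatures of $u_t^2g_0$. By \eqref{law},
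\[
u_t^{\frac{n+4}{2}}Q_t=(1-t)Q_0+t\,u^{\frac{n+4}{2}}Q>0\qquad\text{for }t<1 .
\]
Hence $\min J_t\ne0$ for $t<1$, because \eqref{Q} would give $Q_t\le0$ at a zero minimum of $J_t$. Since $\min J_t$ is continuous in $t$ and positive at $t=0$, we get $J=J_1\ge0$.

\subsection*{Step 2: the test function}
Put
\[
H=\sqrt{F/c},\qquad V=c\bigl(J+H(u)\bigr),\qquad L=-\Delta+V .
\]
The function $H$ is nonincreasing. Since $cJ^2-Q=V\bigl(J-H(u)\bigr)$, equation \eqref{Q} becomes
\begin{equation}\label{LJ}
LJ=VH(u)+2|E|^2 .
\end{equation}
We have $V\ge cJ\ge0$, and $J>0$ at a maximum point of $u$ by \eqref{trace}, so $V\not\equiv0$. Also $V$ is H\"older continuous, because $H(u)=\sqrt{Q/c}$ and $Q$ is smooth. So $L$ is invertible, and there is $\zeta\in C^2(M)$ with $L\zeta=Vu$. This equation can be written in either of the forms
\begin{equation}\label{zeta}
L(u-\zeta)=-\Delta u,\qquad V(u-\zeta)=-\Delta\zeta .
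\end{equation}

Let $W=2(n-1)\zeta-(n-2)u$. Since $nV\ge ncJ\ge(n-2)J$, inequality \eqref{trace} gives
\[
LW=nVu+(n-2)\Delta u\ge(n-2)(Ju+\Delta u)>0 .
\]
At a minimum point of $W$ we therefore have $VW=LW+\Delta W>0$. Thus $W>0$ on $M$, and in particular $\zeta>0$.

\subsection*{Step 3: one integration}
By \eqref{obata}, \eqref{zeta}, the symmetry of $L$, and \eqref{LJ},
\[
\frac{n}{n-1}\int u|E|^2=\int J\,L(u-\zeta)=\int(u-\zeta)\bigl(VH(u)+2|E|^2\bigr).
\]
Collect the terms containing $|E|^2$ on the left. Since $H$ is nonincreasing, $(u-\zeta)H(u)\le(u-\zeta)H(\zeta)$ pointwise. Hence, by \eqref{zeta},
\[
\frac1{n-1}\int W|E|^2=\int V(u-\zeta)H(u)\le\int V(u-\zeta)H(\zeta)=-\int H(\zeta)\,\Delta\zeta\le0 .
\]
For the last inequality, note that $-\int H(\zeta)\Delta\zeta=\int H'(\zeta)|\nabla\zeta|^2\le0$ when $H$ is smooth. In general, approximate $H$ uniformly on the range of $\zeta$ by its mollifications, which are also nonincreasing.

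Since $W>0$, we conclude that $E=0$. \qed

\section{Proof of Theorem \ref{thm:LW}}

By elliptic regularity, $\varphi$ is smooth.

\subsection*{The sign of $\varphi$}
We first check that in case (a) either $\varphi\equiv0$ or $\varphi>0$. This known fact is needed only when $\varphi>0$ is not assumed. For this paragraph, rescale so that $\Ric_{g_0}=(n-1)g_0$, which multiplies $f$ by a positive constant. Then (see \cite{Go})
\[
P=\Bigl(-\Delta_{g_0}+\frac{n(n-2)}4\Bigr)\Bigl(-\Delta_{g_0}+\frac{(n+2)(n-4)}4\Bigr).
\]
If $n\ge5$, both constants are positive and $P\varphi\ge0$, so two applications of the strong maximum principle give the claim.

If $n=3$, then $g_0$ has constant curvature. We lift $\varphi$ to the unit sphere $\mathbb S^3\subset\mathbb R^4$ and use the Green function of $P$ (cf.\ \cite{HY04}). For fixed $x\in\mathbb S^3$, the function $\rho(y)=|x-y|$ satisfies
\[
\bigl(-\Delta_{g_0}-\tfrac54\bigr)\rho=-2\rho^{-1},\qquad
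\bigl(-\Delta_{g_0}+\tfrac34\bigr)\rho^{-1}=4\pi\delta_x .
\]
So $P\rho=-8\pi\delta_x$, and the claim follows from
\[
\varphi(x)=\frac1{16\pi}\int_{\mathbb S^3}|x-y|\,f(\varphi(y))\,dy .
\]

\subsection*{Conclusion}
In case (a) we may now assume $\varphi>0$. Define
\[
\begin{array}{lll}
u=\varphi^{\frac2{n-4}},& F(s)=s^{-\frac{n+4}2}f\bigl(s^{\frac{n-4}2}\bigr)&\text{in case (a)},\\[4pt]
u=e^\varphi,& F(s)=s^{-4}f(s)&\text{in case (b)}.
\end{array}
\]
By \eqref{law}, the metric $g=u^2g_0$ has $Q=F(u)$. The hypotheses on $f$ give $F\ge0$ and $F'\le0$; in case (a), note that the derivative of $t=s^{(n-4)/2}$ has the sign of $n-4$. By Theorem~\ref{thm:geo}, $g$ is Einstein. So $J$ is constant, and by \eqref{Q} so is $F(u)=cJ^2$.

If the inequality for $f$ is strict, then $F$ is injective, so $u$ is constant. Otherwise $(M,g_0)$ is not conformally equivalent to the round sphere. Obata's theorem \cite{O} states that on such a closed Einstein manifold, every conformal metric of constant scalar curvature is a constant multiple of $g_0$. So $u$ is again constant. In both cases $\varphi$ is constant. \qed

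\begin{thebibliography}{99}

\bibitem{B} T. Branson, \emph{Differential operators canonically associated to a conformal structure}, Math. Scand. \textbf{57} (1985), 293--345.

\bibitem{BS} H. Brezis and W. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{C} J. S. Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. \textbf{815} (2024), 23--40.

\bibitem{Go} A. R. Gover, \emph{Laplacian operators and $Q$-curvature on conformally Einstein manifolds}, Math. Ann. \textbf{336} (2006), 311--334.

\bibitem{G} M. Gursky, \emph{Uniqueness of the functional determinant}, Comm. Math. Phys. \textbf{189} (1997), 655--665.

\bibitem{GM} M. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 2137--2173.

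\bibitem{HY04} F. Hang and P. Yang, \emph{The Sobolev inequality for Paneitz operator on three manifolds}, Calc. Var. Partial Differential Equations \textbf{21} (2004), 57--83.

\bibitem{HY20} F. Hang and P. Yang, \emph{A perturbation approach for Paneitz energy on standard three sphere}, Int. Math. Res. Not. IMRN (2020), no.~11, 3295--3317.

\bibitem{HN} A. Hyder and Q. A. Ng\^o, \emph{On the Hang--Yang conjecture for GJMS equations on $\mathbb S^n$}, Math. Ann. \textbf{389} (2024), 2519--2560.

\bibitem{LW} M. Li and J. Wei, \emph{A remark on Case--Gursky--V\'etois identity and its applications}, arXiv:2410.09393 (2024).

\bibitem{MWZ} X.-N. Ma, T. Wu and X. Zhou, \emph{The Liouville-type equation and an Onofri-type inequality on closed 4-manifolds}, arXiv:2508.14494 (2025).

\bibitem{O} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971/72), 247--258.

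\bibitem{P} S. Paneitz, \emph{A quartic conformally covariant differential operator for arbitrary pseudo-Riemannian manifolds (summary)}, SIGMA \textbf{4} (2008), Paper 036.

\bibitem{V} J. V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. \textbf{61} (2024), 485--500.

\bibitem{W} W. Wu, \emph{A sharp threshold for mixed $Q$-curvature rigidity}, arXiv:2609.10527 (2026).

\bibitem{Z} S. Zhang, \emph{A Liouville-type theorem of the linearly perturbed Paneitz equation on $S^3$}, Int. Math. Res. Not. IMRN (2023), no.~2, 1730--1759.

\end{thebibliography}

\end{document}
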